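\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\CN}{\mathbb{C}^{n+1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bV}{\mathbb{V}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Alexander polynomials without transversality at infinity]{Boundary Manifolds, Intersection Forms, and Alexander Polynomials without Transversality at Infinity}
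\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\CN\to\C$ be any nonconstant polynomial and let $\U=\CN\setminus f^{-1}(0)$. We describe the torsion of the Alexander modules of the boundary manifold of $\U$, and the discriminant of the intersection form on the infinite cyclic cover of $\U$, in terms of the monodromies of $f$ around $0$ and $\infty$. This extends an identity of Liu and Maxim from polynomials transversal at infinity to all polynomials, and in fact to all nonconstant maps from smooth varieties to $\C^*$, with arbitrary twisted coefficients. A correction term appears, which we evaluate for plane curves. We also show that the torsion of each boundary Alexander module carries a mixed Hodge structure, which is an extension of pieces of the two limit mixed Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
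Let $f:\CN\to\C$ be a polynomial of degree $d\geq1$, with zero set $F_0$ and complement $\U$. The map $f:\U\to\C^*$ defines an infinite cyclic cover $\U^c$, whose rational homology groups are modules over $\Gamma=\Q[t,t^{-1}]$. The Alexander polynomial $\delta_i(t)$ is the order of the torsion of $H_i(\U^c)$. Divisibility theorems for these polynomials go back to Libgober \cite{Li}, and Maxim \cite{Ma} proved them for arbitrary singularities when $f$ is transversal at infinity. With no assumption at infinity, Dimca and N\'emethi \cite{DN} showed that the torsion of $H_i(\U^c)$ is a quotient of the homology of the generic fibre.

For plane curves, Cogolludo and Florens \cite{CF} turned divisibility into an equality, also for unitary twists satisfying a local acyclicity condition. The missing factor is the determinant of the intersection form $\phi$ on $H_{n+1}(\U^c)$. Liu and Maxim \cite[Theorem 1.2]{LM1} then proved, in all dimensions and for $f$ transversal at infinity, that
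\begin{equation}\label{LM}
h_n\,\psi_n=\delta_n^2\cdot\det\phi,\qquad \deg\det\phi\leq 2d\mu .
\end{equation}
Here $\mu=|\chi(\U)|$. The polynomials $h_n$ and $\psi_n$ are the characteristic polynomials of the monodromy on $H_n(F_h)$ and $H^n_c(F_0,\psi_f\Q)$, where $F_h$ is the Milnor fibre of the top degree part $h$ of $f$. Under the same hypothesis they showed that the Alexander modules of the boundary manifold $\partial\U$ are torsion and carry mixed Hodge structures (MHS), which $t$ preserves outside the middle degree \cite[Theorem 1.1]{LM1}.

The sequel \cite[Section 2.3]{LM2} expresses the $n$-th Alexander polynomial of $\partial\U$ as $\delta_n\overline{\delta_n}\det\phi$ whenever the peripheral complex is torsion. For $f$ transversal at infinity with isolated singularities, it also computes the spectral pairs of $\partial \U$ for eigenvalues other than $1$, and in special cases for the eigenvalue $1$. For $\U$ itself, Elduque, Geske, Herrad\'on Cueto, Maxim and Wang \cite{EGHMW} constructed a MHS on the torsion of the Alexander modules of any smooth variety mapping to $\C^*$; see also \cite{EHMW}.

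All the identities just recalled require $\partial\U$ to be acyclic over $\Q(t)$. For a general polynomial this fails, and $\phi$ may be degenerate. The purpose of this paper is to treat the general case.

\subsection{Main results}
From now on $\U$ is any smooth connected complex variety of dimension $n+1$, and $f:\U\to\C^*$ is any nonconstant regular map. Coefficients are rational in this introduction, and polynomial identities hold up to units of $\Gamma$.

We realize $\U$ as the interior of a compact manifold $W$ lying over a large annulus (Section \ref{model}). Its boundary $\partial\U:=\partial W$ consists of two pieces over the boundary circles and a horizontal piece $M$, swept out by the boundaries of the fibres. Let $F$ be the generic fibre, and let $T_0$, $T_\infty$ be the monodromies along the inner and the outer circle. Set
\begin{align*}
V_i&=\ker\big(H_i(F)\to H_i(\U^c)\big),\\
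E_i&=\text{the image in $H_i(F)$ of }\ker\big(H_i(\partial F)\to H_i(M^c)\big).
\end{align*}
Thus $V_i$ is the space of vanishing cycles, and $E_i\subset V_i$ consists of those which already vanish inside the horizontal boundary. Both are invariant under $T_0$ and $T_\infty$. We write $(P,T)$ for a vector space $P$ on which $t$ acts as $T$, and $(P,T)^\dagger$ for the dual space with the contragredient action.

\begin{thm}\label{A}
The following hold for every $i$.
\begin{enumerate}
\item[(a)] There is an exact sequence of $\Gamma$-modules
$$0\to (H_i(F)/E_i,T_0)\to \Tors H_i(\partial\U^c)\to (H_{2n-i}(F)/E_{2n-i},T_\infty)^\dagger\to 0 .$$
\item[(b)] The middle term carries a natural MHS for which this is a sequence of MHS. The left term has the limit MHS at $0$, and the right term has the limit MHS at $\infty$, Tate twisted by $(n)$.
\item[(c)] The semisimple part of $t$ is a MHS automorphism of finite order, and the logarithm of its unipotent part has type $(-1,-1)$. The Jordan blocks of $t$ have size at most $1+\min(i,2n-i)$.
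\end{enumerate}
\end{thm}

In particular, the spectral pairs of $\partial\U$ are sums of contributions from $0$ and $\infty$, for all eigenvalues and arbitrary singularities.

Let $\kappa$ be the rank of $\phi$, and let $\det\phi$ be the determinant of the nondegenerate form induced on $H_{n+1}(\U^c)$ modulo the radical. This is the order of the \emph{discriminant module} $\cD$, the torsion of the cokernel of $\phi$. Let $r_n$ be the order of $\Tors H_n(\partial\U^c)$. For $\nu\in\{0,\infty\}$, let $\Delta_\nu$, $\varepsilon_\nu$, $\varphi_\nu$ be the characteristic polynomials of $T_\nu$ on $H_n(F)$, $E_n$, $V_n/E_n$ respectively, and let $m_\nu$ be its minimal polynomial on $H_n(F)$.

\begin{thm}\label{B}
There is an exact sequence of $\Gamma$-modules
$$0\to (V_n/E_n,T_0)\to\cD\to (V_n/E_n,T_\infty)^\dagger\to0 .$$
Consequently $\det\phi=\varphi_0\varphi_\infty$, $\ r_n=\delta_n^2\det\phi$, and
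\begin{equation}\label{main}
\Delta_0\,\Delta_\infty=\delta_n^2\cdot\det\phi\cdot\varepsilon_0\,\varepsilon_\infty .
\end{equation}
The factor $\varepsilon_0\varepsilon_\infty$ is trivial if and only if $E_n=0$, which holds whenever $\phi$ is nondegenerate. Moreover, $\varphi_\nu$ divides $m_\nu^\kappa$, and
$$\deg\det\phi=2\dim(V_n/E_n)\leq 2\kappa\cdot\min(\deg m_0,\deg m_\infty).$$
If $\U=\CN\setminus f^{-1}(0)$ with $n\geq1$, then $(t-1)^\kappa$ divides $\varphi_0$, so $\deg\det\phi\geq2\kappa$.
\end{thm}

We prove both exact sequences over any field and with coefficients in any local system. This also gives a multivariable identity (Corollary \ref{multi}). For polynomials transversal at infinity we recover \eqref{LM} in a sharper form.

\begin{cor}\label{C}
Let $f:\CN\to\C$, $n\geq1$, be transversal at infinity. Then $E_n=0$, $\kappa=\mu$, $\Delta_0=\psi_n$ and $\Delta_\infty=h_n$. Hence the two factors $h_n/\delta_n$ and $\psi_n/\delta_n$ of $\det\phi$ have the same degree, the first divides $(t^d-1)^\mu$, the second is divisible by $(t-1)^\mu$, and
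$$2\mu\leq\deg\det\phi=2(\deg h_n-\deg\delta_n)\leq 2d\mu .$$
\end{cor}

In \cite{LM1} the equality of the two degrees is proved only for isolated singularities, and Remark 7.6(b) there asks whether $\deg\det\phi$ is always even. Corollary \ref{C} answers this. (Evenness alone also follows from the $\pm$-hermitian symmetry of $\phi$.)

For plane curves the correction term has a closed form. Resolve $f:\mathbb{CP}^2\dashrightarrow\mathbb{CP}^1$ by blowing up points. The \emph{dicritical divisors} $D_j$ are the exceptional curves on which $f$ restricts to a nonconstant rational function $p_j$.

\begin{cor}\label{D}
Let $f\in\C[x,y]$ have connected generic fibre. Let $a_{jk}$ and $b_{jl}$ be the multiplicities of the zeros and of the poles of $p_j$, and let $e_j$ be the greatest common divisor of all of them, for fixed $j$. Then \eqref{main} holds with
$$\varepsilon_0=\prod_j\frac{\prod_k(t^{a_{jk}}-1)}{t^{e_j}-1},\qquad
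\varepsilon_\infty=\prod_j\frac{\prod_l(t^{b_{jl}}-1)}{t^{e_j}-1}.$$
So $\Delta_0\Delta_\infty=\delta_1^2\det\phi$ if and only if no $p_j$ has a critical value in $\C^*$.
\end{cor}

\subsection{Summary}
Section \ref{prelim} sets up the compact model and a freeness lemma, which follows Dimca and N\'emethi \cite{DN}. Section \ref{boundary} proves Theorem \ref{A}(a). The splitting of the boundary used there refines the one in \cite{CF} and \cite[Remark 7.2]{LM1}, and it takes the place of Reidemeister torsion. Section \ref{hodge} proves the rest of Theorem \ref{A}, using the method of thickened local systems from \cite{Be,EGHMW}. Section \ref{form} proves Theorem \ref{B}, and Section \ref{error} proves the two corollaries.

\section{Preliminaries}\label{prelim}

\subsection{Alexander modules and duality}
In Sections \ref{prelim}, \ref{boundary} and \ref{form}, $\F$ is any field, $\Gamma=\F[t,t^{-1}]$, and $\cS$ is any local system of finite-dimensional $\F$-vector spaces on $\U$. Homology has coefficients in $\cS$. A prime marks an object formed with the dual local system instead. In the setting of the introduction, $\cS=\Q$ and primes can be ignored.

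Let $\K$ be the local system on $\C^*$ with stalk $\Gamma$ defined by the universal cover; we use the same letter for its pull-backs. If $Y$ maps to $\U$, let $Y^c$ be the induced cover, which may be disconnected. Then $H_i(Y^c)=H_i(Y;\cS\otimes\K)$. We write $H^i(Y;\K)$ for $H^i(Y;\cS\otimes\K)$.

A bar denotes conjugation by $t\mapsto t^{-1}$. For a finitely generated torsion module $P$ put $P^\dagger=\overline{\Ext^1_\Gamma(P,\Gamma)}$. This functor is exact and conjugates orders. The resolution of $(P,T)$ by $t-T$ on $\Gamma\otimes_\F P$ shows that it agrees with the $\dagger$ of the introduction. For a finite complex $Y$, the universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{uct}
0\to \big(\Tors H'_p(Y^c)\big)^\dagger\to H^{p+1}(Y;\K)\to\overline{\Hom_\Gamma(H'_{p+1}(Y^c),\Gamma)}\to0 .
\end{equation}
Its left term is the torsion submodule of the middle term.

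\subsection{The boundary manifold}\label{model}
Choose a smooth compactification $X$ of $\U$ such that $Z=X\setminus\U$ is a simple normal crossing divisor and $f$ extends to $\bar f:X\to\mathbb{CP}^1$. Let $\widehat X$ be the real oriented blow-up of $X$ along $Z$. It is a compact topological manifold with boundary, with interior $\U$, so $\cS$ extends to it. Let $\hat f:\widehat X\to\mathbb{CP}^1$ be the induced map.

Let $B\subset\C^*$ be the finite set of critical values in $\C^*$ of $\bar f$ and of its restrictions to the strata of $Z$. Over $\C^*\setminus B$, the map $\hat f$ is a locally trivial fibration of the pair $(\widehat X,\partial\widehat X)$. The fibre $(F,\partial F)$ is a compact $2n$-manifold whose interior is a generic fibre of $f$.

Take an annulus $A=\{\epsilon\leq|z|\leq1/\epsilon\}$ containing $B$ in its interior, with inner circle $C_0$ and outer circle $C_\infty$. For $\nu\in\{0,\infty\}$ put
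$$W=\hat f^{-1}(A),\quad M=W\cap\partial\widehat X,\quad W_\nu=\hat f^{-1}(C_\nu),\quad M_\nu=M\cap W_\nu,\quad Y_\nu=W_\nu\cup M.$$
Then $W$ is a compact oriented manifold with $\partial W=W_0\cup M\cup W_\infty$. All these sets are subanalytic, hence compatibly triangulable. By radial trivialization near $0$ and $\infty$, the inclusion of the interior of $W$ in $\U$ is isotopic to a homeomorphism. So $\partial W$ has the homotopy type of $\U$ at infinity. In particular it is homotopy equivalent, over $\U$, to the boundary manifold of \cite{LM1}.

\subsection{Vanishing cycles}
Choose a closed annular sector $D\subsetneq A$ containing $B$ in its interior. Let $\ell$ be one of its radial sides, and fix a lift of $\ell$ to the universal cover. Trivializing along $\ell$, we identify the fibres over its two ends with $F$. The pair $(W_\nu^c,M_\nu^c)$ deformation retracts onto $(F,\partial F)$. We choose the generator $t$ so that it acts as the counterclockwise monodromy $T_\nu$.

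The two inclusions $(F,\partial F)\to(W^c,M^c)$, one at each end of $\ell$, are homotopic. Hence the subspaces
$$V_i=\ker\big(H_i(F)\to H_i(W^c)\big),\qquad K_i=\ker\big(H_i(\partial F)\to H_i(M^c)\big),$$
and the image $E_i\subset V_i$ of $K_i$ do not depend on the end. They are therefore invariant under both $T_0$ and $T_\infty$.

\begin{lem}\label{free}
Let $(P,Q)$ be one of the pairs $(W,W_\nu)$, $(M,M_\nu)$, $(W,Y_\nu)$. Then $H_i(P^c,Q^c)\cong\Gamma\otimes_\F H_i(P,Q)$, and the covering map corresponds to setting $t=1$. Moreover, the inclusions of $F$ induce isomorphisms
$$(H_i(F)/V_i,T_\nu)\cong\Tors H_i(W^c),\qquad (H_i(F)/E_i,T_\nu)\cong\Tors H_i(Y_\nu^c).$$
\end{lem}

\begin{proof}
The closure of $A\setminus D$ is a rectangle disjoint from $B$, so the fibration of pairs is trivial over it. Retract this rectangle onto its three sides lying in $C_\nu\cup D$. This lifts to a deformation retraction of $(W,M)$ onto its part over $C_\nu\cup D$. By excision we may then replace each pair by its part over $D$, where $\K$ is trivial. This proves the first assertion.

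In the exact sequence $H_i(W_\nu^c)\to H_i(W^c)\to H_i(W^c,W_\nu^c)$, the first term is torsion and the last is free. So the image of the first map is exactly the torsion submodule. The same argument applies to $(Y_\nu,W_\nu)$, since $H_*(Y_\nu^c,W_\nu^c)=H_*(M^c,M_\nu^c)$ by excision. The kernel of $H_i(W^c_\nu)\to H_i(Y_\nu^c)$ is the image of $H_{i+1}(M^c,M_\nu^c)\to H_i(\partial F)\to H_i(F)$, which is $E_i$.
\end{proof}

\section{Alexander modules of the boundary manifold}\label{boundary}

The following theorem contains Theorem \ref{A}(a).

\begin{thm}\label{bd}
For every $i$ there is an exact sequence
$$0\to (H_i(F)/E_i,T_0)\to \Tors H_i(\partial W^c)\overset{q}{\to} (H'_{2n-i}(F)/E'_{2n-i},T_\infty)^\dagger\to 0,$$
and likewise with $0$ and $\infty$ exchanged. The rank of $H_i(\partial W^c)$ is $\dim H_i(M,M_0)$. If $H_{i+1}(\partial W^c)$ is torsion, then $E_i=0$.
\end{thm}

\begin{proof}
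By excision, $H_{i+1}(\partial W^c,Y_0^c)=H_{i+1}(W_\infty^c,M_\infty^c)=H_{i+1}(F,\partial F)$. The connecting map of the pair $(\partial W^c,Y_0^c)$ factors as
$$H_{i+1}(F,\partial F)\to H_i(\partial F)\to H_i(M^c)\to H_i(Y_0^c).$$
The second arrow can be computed at the inner end of $\ell$, where $\partial F\subset F\subset Y_0^c$. So the composition factors through $H_{i+1}(F,\partial F)\to H_i(\partial F)\to H_i(F)$, which is zero. We obtain short exact sequences
\begin{equation}\label{ses}
0\to H_i(Y_0^c)\to H_i(\partial W^c)\overset{q}{\to}H_i(W_\infty^c,M_\infty^c)\to0 .
\end{equation}
By Lemma \ref{free}, the kernel of $q$ on the torsion submodule is $(H_i(F)/E_i,T_0)$. The same argument applies at $\infty$ and to the dual local system. Hence the map
$$\alpha:H'_{2n-i}(W_\infty^c)\to\Tors H'_{2n-i}(\partial W^c)$$
has kernel $E'_{2n-i}$.

Poincar\'e--Lefschetz duality identifies $q$ with the restriction map
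$$H^{2n+1-i}(\partial W;\K)\to H^{2n+1-i}(W_\infty;\K).$$
By the naturality of \eqref{uct}, its restriction to the torsion submodule is $\alpha^\dagger$. Since $\dagger$ is exact, the image of $\alpha^\dagger$ is the submodule $(H'_{2n-i}(F)/E'_{2n-i},T_\infty)^\dagger$ of $(H'_{2n-i}(F),T_\infty)^\dagger$. This gives the exact sequence.

Finally, the homology of $W_0^c$ and of $(W_\infty^c,M_\infty^c)$ is torsion. So $H_i(\partial W^c)$, $H_i(Y_0^c)$ and the free module $H_i(M^c,M_0^c)$ have the same rank. If this rank is zero in degree $i+1$, then $K_i=0$, and hence $E_i=0$.
\end{proof}

\section{Mixed Hodge structures}\label{hodge}

In this section $\F=\Q$ and $\cS=\Q$. We use the following known facts.
\begin{enumerate}
\item[(H1)] Complexes of algebraic mixed Hodge modules have the six operations, compatibly with the underlying $\Q$-complexes. Over a point their cohomology groups are MHS. Smooth mixed Hodge modules are, up to shift, the admissible variations of MHS \cite{Sa}. In particular, $R^af_!\Q$ and $R^af_*\Q$ are admissible variations over $\C^*\setminus B$, with quasi-unipotent local monodromy.
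\item[(H2)] Let $g:\C^*\setminus B\to\mathbb{CP}^1$ be the inclusion. An admissible variation $\bV$ on $\C^*\setminus B$ has a limit MHS $\bV_\nu$ at $\nu\in\{0,\infty\}$, formed with the coordinate $z$ or $1/z$. Passing to the limit commutes with duals and tensor products, and preserves the dimensions of the graded pieces of the Hodge filtration. The MHS $H^1((Rg_*\bV)_\nu)$ is the quotient of $\bV_\nu(-1)$ given by the monodromy coinvariants \cite{SZ}, \cite[Section 2]{Sa}.
\item[(H3)] For a smooth variety of dimension $n$, the Hodge types $(p,p')$ occurring in $H^a$ and $H^a_c$ satisfy $\max(0,a-n)\leq p\leq\min(a,n)$, by \cite[8.2.4]{De} and duality.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{A}(b) and (c)]
\emph{Step 1: thickened local systems.} Choose $m\geq1$ such that $T_0^m$ and $T_\infty^m$ are unipotent on $H_*(F)$. Put $s=t^m-1$, $\Gamma_k=\Gamma/(s^k)$ and $\K_k=\K/s^k\K$. In $\Gamma_k$ put $u=\frac1m\log t^m$ and $\sigma=te^{-u}$. Then $u$ is $s$ times a unit, $\sigma^m=1$, and
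$$\Gamma_k=\Q[\Z/m]\otimes\Q[u]/(u^k).$$
Accordingly, $\K_k$ is the tensor product of a local system with finite monodromy, which we give type $(0,0)$, and the truncated logarithmic variation on $\C^*$ (see \cite{HZ}). So $\K_k$ is an admissible variation. Its limit at $0$ or $\infty$ is $\Gamma_k$, with $\Q[\Z/m]u^a$ of type $(-a,-a)$. The map $\sigma$, the projections $\K_{k+1}\to\K_k$, and the maps $u^a:\K_k\to\K_{k+a}(-a)$ are morphisms of variations.

\emph{Step 2: an algebraic description of the maps.} For a local system $L$ on $\C^*$, consider
$$G_0^p(L)=H^p(W_0,M_0;L)\to G^p(L)=H^p(\partial W;L)\to G^p_\infty(L)=H^p(W_\infty;L).$$
For $L=\K$ and $p=2n+1-i$, these maps are Poincar\'e dual to the maps
$$H_i(W_0^c)\to H_i(\partial W^c)\to H_i(W_\infty^c,M_\infty^c)$$
used in Theorem \ref{bd}. Factor the inclusion $j:\U\to X$ as $\U\overset{\lambda}{\to}\bar f^{-1}(\C^*)\overset{\iota}{\to}X$, and put $Z_\nu=\bar f^{-1}(\nu)$. Computing on small neighbourhoods of $Z_0$, $Z$ and $Z_\infty$ identifies the three groups and the two maps with
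$$H^p(Z_0,R\iota_*\lambda_!f^*L)\to H^p(Z,Rj_*f^*L)\to H^p(Z_\infty,Rj_*f^*L).$$
The first map is induced by $\lambda_!\to R\lambda_*$; note that the restriction of $R\iota_*\lambda_!f^*L$ to $Z$ is supported on $Z_0\sqcup Z_\infty$. By (H1), for $L=\K_k$ these are morphisms of MHS, natural in the variation.

\emph{Step 3: the torsion submodule.} By Theorem \ref{bd}, for large $k$ the element $s^k$ kills the torsion of $G^*(\K)$. The sequence $0\to\K\overset{s^k}{\to}\K\to\K_k\to0$ gives
$$0\to G^p(\K)/s^k\to G^p(\K_k)\to\Tors G^{p+1}(\K)\to0 .$$
The projection $\K_{2k}\to\K_k$ induces multiplication by $s^k$, that is zero, on the right-hand terms. Hence $G^p(\K)/s^k$ is the image of $G^p(\K_{2k})$ in $G^p(\K_k)$, and so it is a sub-MHS.

Write $G^p(\K)$ as the sum of a free module and its torsion. We see that the torsion embeds in $G^p(\K)/s^k$, as the kernel of the morphism
$$u^k:G^p(\K)/s^k\to G^p(\K_{2k})(-k).$$
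This gives $\Tors G^p(\K)$ a MHS. It does not depend on $m$, $k$ or $X$. Indeed, replacing $m$ by a multiple, increasing $k$, or passing to a dominating compactification induces a bijective morphism of MHS. The same construction applies to the torsion modules $G^p_0(\K)$ and $G^p_\infty(\K)$, and the maps of Step 2 respect it. We set
$$\Tors H_i(\partial\U^c)=\Tors G^{2n+1-i}(\K)(n+1)$$
as a MHS. The Jordan decomposition of $t$ on this space is $\sigma e^u$. By Step 1, $\sigma$ is a MHS automorphism and $u$ has type $(-1,-1)$.

\emph{Step 4: the two ends.} By proper base change for $\bar f$ and the projection formula, $G^p_\nu(L)$ is the $p$-th cohomology of the stalk at $\nu$ of $Rg_*(\mathcal F\otimes L)$. Here $\mathcal F=Rf_!\Q$ for $\nu=0$, and $\mathcal F=Rf_*\Q$ for $\nu=\infty$. Let $\bV=\mathcal H^{p-1}(\mathcal F)$ on $\C^*\setminus B$. A punctured disc has cohomology only in degrees $0$ and $1$, so the truncation filtration of $\mathcal F$ gives a natural injection
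$$H^1\big((Rg_*(\bV\otimes L))_\nu\big)\to G^p_\nu(L).$$
For $L=\K_k$ it is a morphism of MHS. For $L=\K$ it is bijective, since $\mathcal H^p(\mathcal F)\otimes\K$ has no nonzero invariants near $\nu$.

By (H2), the source for $L=\K_k$ is the space of coinvariants of $(\bV_\nu\otimes\Gamma_k)(-1)$. The map $v\mapsto v\otimes1$ from $\bV_\nu(-1)$ to this space is a morphism of MHS. It is bijective for large $k$, because the coinvariants are $\bV_\nu/s^k=\bV_\nu$. Thus $G^p_\nu(\K)\cong\bV_\nu(-1)$ as MHS.

Now take $p=2n+1-i$ and twist by $(n+1)$. The source of the first map in Step 2 becomes the limit at $0$ of $H_c^{2n-i}(F)(n)=H_i(F)$. The target of the second becomes the limit at $\infty$ of $H^{2n-i}(F)(n)$. The subspace $E_i$ of the former and the annihilator of $E_{2n-i}$ in the latter are the kernel and the image of morphisms, so they are sub-MHS. This proves (b).

Finally, by (H2) and (H3), the Hodge filtrations of both outer terms jump only within one and the same set of $1+\min(i,2n-i)$ consecutive integers. So the same is true of the middle term. Since $u$ has type $(-1,-1)$, we get $u^{1+\min(i,2n-i)}=0$. This completes (c).
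\end{proof}

\begin{remark}
It follows that $t$ itself is a MHS morphism exactly when it is semisimple, because a morphism of both types $(0,0)$ and $(-1,-1)$ is zero. We have not compared our MHS with the one constructed in \cite{LM1} for the transversal case.
\end{remark}

\section{Alexander polynomial identities via the intersection form}\label{form}

We return to arbitrary $\F$ and $\cS$.

\begin{definition}
The \emph{intersection form} is the composition
$$\phi:H_{n+1}(W^c)\overset{\beta}{\to}H_{n+1}(W^c,\partial W^c)\cong H^{n+1}(W;\K)\to\overline{\Hom_\Gamma(H'_{n+1}(W^c),\Gamma)}.$$
We put $\cD=\Tors(\coker\phi)$, and we let $\det\phi$ be the order of $\cD$.
\end{definition}

So $\det\phi$ is the product of the nonzero elementary divisors of a Gram matrix of $\phi$. For $\cS=\Q$ this is the determinant of the introduction. For $f$ transversal at infinity it is the determinant in \eqref{LM}.

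\begin{thm}\label{disc}
There is an exact sequence
$$0\to(V_n/E_n,T_0)\to\cD\to(V'_n/E'_n,T_\infty)^\dagger\to0,$$
and likewise with $0$ and $\infty$ exchanged. Moreover,
$$\det\phi=\varphi_0\,\overline{\varphi'_\infty},\qquad r_n=\delta_n\overline{\delta'_n}\det\phi,\qquad
\Delta_0\,\overline{\Delta'_\infty}=\delta_n\overline{\delta'_n}\cdot\det\phi\cdot\varepsilon_0\,\overline{\varepsilon'_\infty}.$$
\end{thm}

\begin{proof}
Put
$$P=\ker\big(\Tors H_n(\partial W^c)\to H_n(W^c)\big),\qquad J=\Tors H_{n+1}(W^c,\partial W^c).$$
The connecting map $\partial$ of the pair $(W^c,\partial W^c)$ identifies $\Tors(\coker\beta)$ with $P$. By \eqref{uct}, the last map in the definition of $\phi$ is the quotient by $J$. So $\coker\phi$ is the quotient of $\coker\beta$ by the image of $J$. As $J$ is torsion, it follows that $\cD=P/\partial J$.

By Lemma \ref{free}, the submodule $(H_n(F)/E_n,T_0)$ of $\Tors H_n(\partial W^c)$ maps onto $\Tors H_n(W^c)$, with kernel $V_n/E_n$. Hence this submodule and $P$ together span $\Tors H_n(\partial W^c)$, and they intersect in $V_n/E_n$. Theorem \ref{bd} now gives an exact sequence
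\begin{equation}\label{P}
0\to(V_n/E_n,T_0)\to P\overset{q}{\to}(H'_n(F)/E'_n,T_\infty)^\dagger\to0 .
\end{equation}

Under duality, $q\circ\partial$ is, up to sign, the restriction $H^{n+1}(W;\K)\to H^{n+1}(W_\infty;\K)$. By \eqref{uct}, on $J$ it is the $\dagger$-dual of $H'_n(W_\infty^c)\to\Tors H'_n(W^c)$. By Lemma \ref{free}, this last map is onto with kernel $V'_n$. So $q\circ\partial$ is injective on $J$, with image $(H'_n(F)/V'_n,T_\infty)^\dagger$. In particular $\partial J$ meets $V_n/E_n$ trivially. Dividing \eqref{P} by $\partial J$ gives the required sequence. The construction is symmetric in $0$ and $\infty$.

Taking orders gives the formula for $\det\phi$. Lemma \ref{free} gives $\Delta_\nu=\delta_n\varphi_\nu\varepsilon_\nu$, and Theorem \ref{bd} gives $r_n=\delta_n\varphi_0\cdot\overline{\delta'_n\varphi'_\infty}$. The other two identities follow.
\end{proof}

\begin{prop}\label{gen}
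Let $\kappa$ be the rank of $\phi$.
\begin{enumerate}
\item[(a)] For $\nu\in\{0,\infty\}$, the module $(V_n/E_n,T_\nu)$ is generated by $\kappa$ elements.
\item[(b)] If $\kappa$ equals the rank of $H_{n+1}(\U^c)$, then $E_n=0$.
\item[(c)] If $\U=\CN\setminus f^{-1}(0)$, $n\geq1$ and $\cS=\F$, then $(V_n/E_n,T_0)$ surjects onto $(\Gamma/(t-1))^\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi=H_{n+1}(W^c,W_\nu^c)$, and let $N\subset\Phi$ be the image of $H_{n+1}(Y_\nu^c,W_\nu^c)$. The connecting map sends $\Phi$ onto $V_n$ and $N$ onto $E_n$. The quotient $\Phi/N$ is the image of $\Phi\to H_{n+1}(W^c,Y_\nu^c)$, so it is free by Lemma \ref{free}. After tensoring with $\F(t)$ this map becomes $\beta$, because the homology of $W_\nu^c$ and of $(\partial W^c,Y_\nu^c)$ is torsion. So $\Phi/N\cong\Gamma^\kappa$, which proves (a).

In case (b), the free module $\Phi$ also has rank $\kappa$. Hence $N=0$ and $E_n=0$.

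For (c), take $\nu=0$ and let $Q=\{x\in\CN:|f(x)|\leq\epsilon\}$. Excision and the contractibility of $\CN$ give
$$\Phi/(t-1)\Phi=H_{n+1}(W,W_0)\cong H_{n+1}(\CN,Q)\cong H_n(Q).$$
By naturality of connecting maps, the composition $\Phi\to V_n\to H_n(Q)$ is reduction modulo $t-1$. So $V_n/E_n$ surjects onto $\Phi/(N+(t-1)\Phi)\cong(\Gamma/(t-1))^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $\cS=\Q$, the operators $T_\nu$ are quasi-unipotent. So all the characteristic polynomials involved are products of cyclotomic polynomials, and they are self-conjugate up to units. Theorem \ref{disc} then gives the exact sequence and the three identities. Both $\varphi_0$ and $\varphi_\infty$ have degree $\dim(V_n/E_n)$. By Proposition \ref{gen}(a), $(V_n/E_n,T_\nu)$ is a quotient of $(\Gamma/(m_\nu))^\kappa$, which gives the divisibility and the upper bound. The remaining claims are Proposition \ref{gen}(b) and (c).
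\end{proof}

Allowing arbitrary fields also yields a multivariable statement. Let $f_1,\dots,f_e:\U\to\C^*$ be nonconstant, for instance the irreducible factors of a polynomial. They define homology modules over $\Lambda=\Q[t_1^{\pm1},\dots,t_e^{\pm1}]$. Define $\delta_n$, $r_n$ and $\det\phi$ as before. Here the order of the torsion of a $\Lambda$-module is $\prod_pp^{\,l_p}$, where $p$ runs over the primes of $\Lambda$ and $l_p$ is the length of the torsion of the localization at $(p)$.

\begin{cor}\label{multi}
In $\Lambda$ we have $r_n=\delta_n\overline{\delta_n}\det\phi$, where the bar inverts all the variables.
\end{cor}

\begin{proof}
Let $p$ be a prime of $\Lambda$. For some $a$, it remains a prime of $\F[t_a^{\pm1}]$, where $\F=\Q(t_b:b\neq a)$. Apply Theorem \ref{disc} to $f_a$ and to the rank one $\F$-local system defined by the other $f_b$. Dualizing this local system amounts to inverting the $t_b$ with $b\neq a$. Since homology commutes with localization, $p$ has the same multiplicity on both sides.
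\end{proof}

\section{The error terms for hypersurface complements}\label{error}

In this section coefficients are rational and $\U=\CN\setminus f^{-1}(0)$, with $n\geq1$.

\subsection{Polynomials transversal at infinity}
Recall that $f$ is \emph{transversal at infinity} if it is reduced and the projective closure of $F_0$ has a Whitney stratification transversal to the hyperplane $\{x_0=0\}$. Let $\tilde f(x_0,x)$ be the homogenization of $f$. We use the theorem of \cite{BMM,Pa} that every Whitney stratification of the zero set of a holomorphic function on a manifold satisfies Thom's condition. That is, if points off the zero set converge to a point $z$ of a stratum $S$, then any limit of the tangent hyperplanes to the level sets at these points contains $T_zS$.

\begin{lem}\label{trans}
If $f$ is transversal at infinity, then $T_\infty^d=1$, $\Delta_\infty=h_n$ and $\Delta_0=\psi_n$.
\end{lem}

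\begin{proof}
We first claim that there are $C,\eta>0$ with
\begin{equation}\label{est}
|\partial_0\tilde f|\leq C\,|\nabla_x\tilde f|\qquad\text{whenever }|x_0|\leq\eta|x|.
\end{equation}
Otherwise, by homogeneity, there are unit vectors $z_k\to z\in\{x_0=0\}$ at which $|\partial_0\tilde f|>k|\nabla_x\tilde f|$. This is an open condition, so we may assume $\tilde f(z_k)\neq0$. The tangent hyperplanes to the level sets at $z_k$ converge to $\{x_0=0\}$. If $\tilde f(z)\neq0$, this limit is the tangent hyperplane at $z$ and contains the vector $z$, contradicting Euler's identity. If $\tilde f(z)=0$, Thom's condition for the cone over the stratification contradicts transversality. This proves \eqref{est}.

\emph{At infinity.} The set $\{|\tilde f|=1\}$ stays away from the origin. So for small $\tau>0$, its part with $|x_0|\leq\tau$ lies in the cone of \eqref{est}. There $\nabla\tilde f\neq0$ by Euler's identity, hence $\nabla_x\tilde f\neq0$. The vector field
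$$\dot x_0=1,\qquad \dot x=-\partial_0\tilde f\cdot\overline{\nabla_x\tilde f}\,/\,|\nabla_x\tilde f|^2$$
is bounded and preserves $\tilde f$. Its flow identifies the fibrations of $h=\tilde f(0,\cdot)$ and of $\tilde f(\tau,\cdot)$ over the unit circle. As $\tilde f(\tau,x)=\tau^df(x/\tau)$, the latter is the fibration of $f$ over the circle of radius $\tau^{-d}$. So $T_\infty$ is conjugate to the Milnor monodromy of $h$, whose $d$-th power is the identity.

\emph{At zero.} By \L ojasiewicz's inequality, $|\nabla\tilde f|\geq c|\tilde f|^\theta$ on the unit sphere, for some $c>0$ and $0<\theta<1$. Homogeneity and \eqref{est} then give, for large $|x|$ and some $c'>0$,
\begin{equation}\label{loj}
|x|\,|\nabla f(x)|\geq c'\,|x|^{d(1-\theta)}\,|f(x)|^\theta .
\end{equation}
Suppose that $f(x)\neq0$ and $\overline{\nabla f(x)}\in\C x$. By Euler's identity and \eqref{est},
$$|x|\,|\nabla f(x)|=\Big|\sum_jx_j\partial_jf(x)\Big|\leq d\,|f(x)|+C|\nabla f(x)|.$$
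So for large $|x|$ the left side of \eqref{loj} is at most $2d|f(x)|$, and therefore $|x|^d\leq C'|f(x)|$ for a constant $C'$. Hence there is $R_0$ such that every fibre $f^{-1}(z)$ with $0<|z|\leq1$ is transversal to every sphere of radius at least $R_0$. For $R\geq R_0$, such a fibre is then homotopy equivalent to its part in the open ball $B_R$.

For large $R$, and $z\neq0$ small relative to $R$, the standard description of nearby cycles gives
$$H^n_c(F_0,\psi_f\Q)\cong H^n_c(f^{-1}(z)\cap B_R)\cong H_n(f^{-1}(z)\cap B_R),$$
compatibly with monodromy. The last group is $H_n(F)$, so $\psi_n=\Delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The modules $H_i(\partial\U^c)$ are torsion \cite[Theorem 1.1(a)]{LM1}, and $H_{n+1}(\U^c)$ is free of rank $\mu$ \cite{Ma}. So $\phi$ is nondegenerate, $\kappa=\mu$ and $E_n=0$. By Lemma \ref{trans}, $\varphi_0=\psi_n/\delta_n$, $\varphi_\infty=h_n/\delta_n$, and $m_\infty$ divides $t^d-1$. Now apply Theorem \ref{B}.
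\end{proof}

\begin{remark}
Both bounds in Corollary \ref{C} are attained. If $F_0$ is smooth and $d\geq2$, then $\delta_n=1$ and $\deg h_n=(d-1)^{n+1}=\mu$. For the upper bound, take the plane curve $\tilde f=y_0(y_0^{d-2}y_2-y_1^{d-1})$ with $d\geq3$, and a generic line at infinity. Its projective complement and the Milnor fibre $\{\tilde f=1\}$ are both isomorphic to $\C\times\C^*$. So $\mu=d-2$. Also $\deg\delta_1=1$, since $H_1(\U^c)\cong H_1(\{\tilde f=1\})$ by \cite{Liu}. Hence $\deg\det\phi=2((d-1)^2-1)=2d\mu$.
\end{remark}

\subsection{Plane curves}

\begin{proof}[Proof of Corollary \ref{D}]
Take $X$ to be obtained from $\mathbb{CP}^2$ by blowing up points outside $\U$. The strict transforms of $F_0$ and of the line at infinity map to $0$ and $\infty$. So every component of $Z$ lying over a point of $\C^*$ is exceptional.

The circles of $\partial F$ are indexed by the set $\Pi=\bigsqcup_jp_j^{-1}(z)$, where $z$ is the base point. Thus $H_1(\partial F)=\Q^\Pi$, with the permutation monodromy. For $b\in B$, let $M_b$ and $Z_b$ be the parts of $M$ and $Z$ over a small open disc around $b$. Join these discs to $z$ by a system of disjoint paths in $D$, and let $T_b$ be the corresponding monodromies. The proof of Lemma \ref{free} gives
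$$H_2(M^c,M_0^c)=\Gamma\otimes\bigoplus_bH_2(M_b,\partial F).$$
So $K_1$ is spanned by the $T_0$-translates of the kernels $K(b)$ of the maps $\Q^\Pi\to H_1(M_b)$.

We compute $K(b)$ by Mumford's argument \cite{Mu}. The curve $Z_b$ consists of compact exceptional curves $C_k$ and of discs $\Theta$, one for each point of each $p_j^{-1}(b)$. If $O$ is a regular neighbourhood of $Z_b$, then $M_b\simeq O\setminus Z_b$. In the exact sequence
$$H_2(O)\to H_2(O,O\setminus Z_b)\to H_1(O\setminus Z_b),$$
the first group has basis $[C_k]$. The second has a basis of meridian discs, one for each component of $Z_b$, and the first map records intersection numbers. So $(c_y)_{y\in\Pi}$ lies in $K(b)$ if and only if some $\Q$-divisor $\Xi$ supported on the $C_k$ satisfies
$$\Xi\cdot C_k=0\ \text{ for all }k,\qquad \Xi\cdot\Theta=\sum_{y\in\Theta}c_y\ \text{ for all }\Theta .$$
The matrix $(C_k\cdot C_l)$ is negative definite, which forces $\Xi=0$. Since $T_b$ permutes the points of $\Pi$ in each $\Theta$ cyclically, we get $K(b)=(T_b-1)\Q^\Pi$.

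The conjugates of the loops around the points of $B$ by powers of the inner circle generate the kernel $G$ of $\pi_1(\C^*\setminus B)\to\pi_1(\C^*)$. Hence $\Q^\Pi/K_1=\Q^{\Pi/G}$. The number of $G$-orbits on $p_j^{-1}(z)$ is the index of the image of
$$\pi_1\big(D_j\setminus p_j^{-1}\{0,\infty\}\big)\to\pi_1(\C^*).$$
Since $D_j$ is rational, this index is $e_j$. Both $T_0$ and $T_\infty$ permute these orbits cyclically. On $p_j^{-1}(z)$ itself, they have cycles of lengths $a_{jk}$ and $b_{jl}$ respectively. So the stated products are the characteristic polynomials of $T_0$ and $T_\infty$ on $K_1$.

As $F$ is connected, the kernel of $\Q^\Pi\to H_1(F)$ is spanned by the sum of all the boundary circles. Every element of $K_1$ has coefficient sum zero, so $K_1\cong E_1$. Finally, $K_1=0$ exactly when every $T_b$ acts trivially on $\Pi$, that is, when every $p_j$ is unramified over $\C^*$.
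\end{proof}

\begin{example}
The correction term in \eqref{main} cannot be omitted. Let $f=x^2y^2+x+1$. For $z\neq1$, the function $w=xy$ identifies $f^{-1}(z)$ with $\{w\in\C:w^2\neq z-1\}$. So $T_0$ is the identity and $T_\infty$ exchanges the two finite punctures. This gives
$$\Delta_0\Delta_\infty=(t-1)^3(t+1).$$
There is one dicritical divisor of degree one, and one with $p(w)=w^2+1$. Hence $\varepsilon_0=t-1$ and $\varepsilon_\infty=t+1$.

The polynomial $f$ is a fibration near the value $0$, so $H_1(Q)=H_1(F)$ in the proof of Proposition \ref{gen}(c). That proof then shows $V_1=H_1(F)$, so $\delta_1=1$. We conclude that
$$\det\phi=r_1=(t-1)^2 .$$
Here $\kappa=1$ by Theorem \ref{B}, while $H_2(\U^c)$ has rank $\chi(\U)=2$. So $\phi$ is degenerate and the boundary manifold is not acyclic over $\Q(t)$.
\end{example}

\end{document}
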